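\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\AAa{\mathcal{A}}
\def\BB{\mathcal{B}}
\def\DD{\mathcal{D}}
\def\FF{\mathcal{F}}
\def\OO{\mathcal{O}}
\def\UU{\mathcal{U}}
\def\sN{\mathsf{N}}
\def\sT{\mathsf{T}}
\def\dA{d_{\AAa}}
\def\pa{\partial}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\ep{\epsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\th{\theta}
\def\vp{\varphi}
\def\Om{\Omega}

\begin{document}

\title[Optimal regularity of the quasi-potential]{The optimal regularity of the quasi-potential near an attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

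\begin{abstract}
We determine the regularity of the Freidlin--Wentzell quasi-potential $V$ near a smooth, exponentially attracting invariant manifold. Let $r_*$ be twice the infimum, over ergodic measures, of the ratio of the weakest normal contraction rate to the strongest tangential contraction rate. The manifold is normally hyperbolic exactly when $r_*>2$. In this case $V$ is $C^r$ for every $r<r_*$ and every diffusion matrix, both near the manifold and on an open set of full measure in the usual sublevel domain. For a generic diffusion matrix, $V$ is not $C^r$ near the manifold for any $r>\max\{2,r_*\}$. This doubles the range of exponents obtained by Mou, Qi, Shen and Yi and shows that the new range is optimal. We also show that $V$ is never $C^2$ near an exponentially attracting set that is not a manifold. Finally, for every value of $r_*$ in $(1,2)$, we construct a smooth system whose quasi-potential has a dense set of points of non-differentiability in a neighborhood of the attractor.
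\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

Consider the small random perturbation
\[
\dot x=b(x)+\ep\si(x)\dot W_t,\quad x\in\R^d,
\]
of a flow with an attractor $\AAa$, and put $A=\si\si^\top$. Under natural conditions, its stationary and quasi-stationary densities behave like $e^{-2V/\ep^2}$ on the logarithmic scale, where $V$ is the quasi-potential of Freidlin and Wentzell \cite{FW12,MQSY}. In general $V$ is only a Lipschitz viscosity solution of a Hamilton--Jacobi equation. The description of optimal fluctuation paths and the equation for the prefactor involve its first and second derivatives, so one needs to know how smooth it is.

Day and Darden \cite{DD85} proved that if $\AAa$ is a linearly stable equilibrium, then $V$ is smooth near $\AAa$ and on an open dense set. Singularities can occur farther away \cite{GT85}. Quadratic approximations of $V$ near cycles and tori are studied in \cite{BR16,LYZ19}. The closest result to ours is due to Mou, Qi, Shen and Yi \cite{MQSY}. They take $\AAa$ to be a $C^k$ manifold whose normal directions contract at rate $\be_*$ and whose tangent vectors grow at rate at most $\be_0$ in both time directions. They obtain $V\in C^r$ for integers $3\le r\le k$ with $r<\be_*/\be_0$. They expect normal contraction to be a sharp condition, and they note that no counterexample to regularity was known. Wiggins \cite{Wig26} has since constructed the underlying exact Lagrangian manifold for general normally hyperbolic manifolds, again under two-sided rate bounds.

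This paper finds the optimal exponent. It is twice the ratio of the rates, and expansion along $\AAa$ plays no role in it.

\subsection{Setup and main results}

Let $\Om\subset\R^d$ be open and connected, and let $k\ge2$ be an integer or $\infty$. Let $b\in C^k(\Om;\R^d)$ generate the local flow $\vp^t$, and let $A\in C^k(\Om;\mathbf S^d_+)$ take values in the positive definite matrices. For non-integer $r$, $C^r$ is the usual H\"older class. We assume the following.

\begin{itemize}
\item[\bf(H1)] $\Om$ is positively invariant and contains a compact invariant set $\AAa$ that attracts every compact subset of $\Om$.
\item[\bf(H2)] With $\dA=\operatorname{dist}(\cdot,\AAa)$, there are $C,\be>0$ such that $\dA(\vp^t(x))\le Ce^{-\be t}\dA(x)$ for all $t\ge0$ and all $x$ near $\AAa$.
\end{itemize}

Condition {\bf(H1)} is the setting of \cite{MQSY}, and it implies that $\AAa$ is connected. Condition {\bf(H2)} holds for normally contracting manifolds and for uniformly hyperbolic attractors. Set $L(x,v)=\frac14(v-b(x))^\top A^{-1}(x)(v-b(x))$ and
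\[
V(x)=V_A(x)=\inf_{\phi\in\Phi_x}I(\phi),\qquad I(\phi)=\int_{-\infty}^0L(\phi,\dot\phi)\,dt.
\]
Here $\Phi_x$ consists of the locally absolutely continuous paths $\phi:(-\infty,0]\to\Om$ with $\phi(0)=x$ and $\dA(\phi(t))\to0$ as $t\to-\infty$. The function $V$ is locally Lipschitz. Wherever it is differentiable it satisfies $H(x,\nabla V)=0$, where $H(x,p)=p^\top A(x)p+b(x)\cdot p$. The associated Hamiltonian system is
\begin{equation}\label{ham}
\dot x=b(x)+2A(x)p,\qquad \dot p=-Db(x)^\top p-p^\top\nabla A(x)p .
\end{equation}
Let $\rho_V$ be the lower limit of $V(x)$ as $x$ leaves the compact subsets of $\Om$, and put $\Om^V=\{V<\rho_V\}$. We do not assume that $\AAa$ is an equivalence class in the sense of Freidlin and Wentzell.

Suppose that $\AAa$ is a $C^1$ submanifold. For $y\in\AAa$, let $\sT_t(y)$ and $\sN_t(y)$ be the maps induced by $D\vp^t(y)$ on $T_y\AAa$ and on $\R^d/T_y\AAa$. Then {\bf(H2)} amounts to uniform exponential decay of $\|\sN_t\|$. For an ergodic probability measure $\mu$ on $\AAa$, the limits
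\[
\ka(\mu)=-\lim_{t\to\infty}\frac1t\ln\|\sN_t(y)\|>0,\qquad
\la(\mu)=\lim_{t\to\infty}\frac1t\ln\|\sT_t(y)^{-1}\|
\]
exist and are constant $\mu$-almost everywhere. The \emph{critical exponent} is
\[
r_*=\inf\left\{\frac{2\ka(\mu)}{\la(\mu)}:\ \mu\text{ ergodic},\ \la(\mu)>0\right\},
\]
with $r_*=\infty$ if there is no such measure. It does not depend on $A$. By Lemma \ref{lem-rate}, $r_*>2$ if and only if $\|\sN_t\|\|\sT_t^{-1}\|\to0$ uniformly, that is, if and only if $\AAa$ is normally hyperbolic in the sense of \cite{HPS77}.

Let $\bar A$ be the quadratic form induced by $A$ on the conormal bundle, and set
\begin{equation}\label{def-Q}
Q(y)=2\int_0^\infty \sN_t(\vp^{-t}y)\,\bar A(\vp^{-t}y)\,\sN_t(\vp^{-t}y)^\top dt .
\end{equation}

\begin{thmx}[Local regularity]\label{thm-local}
Assume {\bf(H1)}--{\bf(H2)} and that $\AAa$ is a $C^k$ submanifold. Let $r\ge2$ be a real number such that either
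\[
\text{\rm(i)}\quad r<r_*\ \text{ and }\ r\le k-1,\qquad\text{or}\qquad\text{\rm(ii)}\quad r<r_*/2\ \text{ and }\ r\le k.
\]
Then there is an open neighborhood $\OO$ of $\AAa$, independent of $r$, with the following properties.
\begin{itemize}
\item $V\in C^r(\OO)$. For $y\in\AAa$, the Hessian $D^2V(y)$ has kernel $T_y\AAa$ and induces $Q(y)^{-1}$ on $\R^d/T_y\AAa$.
\item Each $x\in\OO$ has a unique minimizer in $\Phi_x$. It stays in $\OO$, solves $\dot\phi=b(\phi)+2A(\phi)\nabla V(\phi)$, and approaches $\AAa$ exponentially as $t\to-\infty$.
\end{itemize}
\end{thmx}

Under the hypotheses of \cite{MQSY} one has $r_*\ge2\be_*/\be_0$. Thus (ii) contains the regularity obtained there, and (i) doubles its range. For smooth data, $\be_*>\be_0$ now suffices for $V\in C^2$, whereas \cite{MQSY} requires $\be_*>3\be_0$.

\begin{thmx}[Global regularity]\label{thm-global}
Under the assumptions of Theorem \ref{thm-local}, there is a connected, open and dense set $G\subset\Om^V$, containing $\OO$ and independent of $r$, such that $V\in C^r(G)$. Each point of $G$ has a unique minimizer, and it lies in $G$. Moreover, $\Om^V\setminus G$ has zero Hausdorff measure in dimension $d-1+1/(\lfloor r\rfloor-1)$. In particular, it is Lebesgue null.
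\end{thmx}

For the converse, give $\DD=C^\infty(\Om;\mathbf S^d_+)$ the topology of locally uniform convergence of all derivatives. It is a Baire space. Below, ``near $\AAa$'' means on some neighborhood, which may depend on $A$.

\begin{thmx}[Optimality]\label{thm-optimal}
Assume {\bf(H1)}--{\bf(H2)}.
\begin{itemize}
\item[(1)] If $r\ge2$ and $V_A$ is $C^r$ near $\AAa$ for one diffusion matrix $A$, then $\AAa$ is a $C^{r-1}$ submanifold.
\item[(2)] If $\AAa$ is a $C^1$ submanifold and $r>\max\{2,r_*\}$, then the set of $A\in\DD$ for which $V_A$ is $C^r$ near $\AAa$ is meagre.
\end{itemize}
\end{thmx}

Applying (2) to rational $r$ and combining it with Theorem \ref{thm-local} gives the following characterizations.

\begin{corx}\label{cor}
Assume {\bf(H1)}--{\bf(H2)} and $b\in C^\infty$.
\begin{itemize}
\item[(1)] Let $\AAa$ be a $C^\infty$ submanifold. If it is normally hyperbolic, then
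\[
\sup\{r:V_A\text{ is }C^r\text{ near }\AAa\}=r_*
\]
for a residual set of $A\in\DD$, and the supremum is at least $r_*$ for every $A\in\DD$. If it is not normally hyperbolic, the supremum is at most $2$ on a residual set.
\item[(2)] $V_A$ is $C^\infty$ near $\AAa$ for every $A\in\DD$ if and only if $\AAa$ is a $C^\infty$ submanifold on which no ergodic measure has a negative tangential Lyapunov exponent.
\end{itemize}
\end{corx}

Just below the threshold $r_*=2$, both local and global regularity can fail completely.

\begin{thmx}[Dense singularities]\label{thm-example}
For each $r_0\in(1,2)$ there are $\Om\subset\R^7$ and smooth $b$ and $A$ satisfying {\bf(H1)}--{\bf(H2)} with the following properties. The attractor $\AAa$ is a $C^\infty$ submanifold and an equivalence class, and $r_*=r_0$. The points at which $V$ is not differentiable are dense in a neighborhood of $\AAa$.
\end{thmx}

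\begin{rem}
Two questions remain open. We do not decide the endpoint $r=r_*$. When the data have finite smoothness and $r_*/2\le r<r_*$, we do not know whether the extra derivative required in {\rm(i)} is needed.
\end{rem}

\subsection{Comments on approaches}

\paragraph{\bf Comments on the proof of Theorem \ref{thm-local}}
The set $\AAa\times\{0\}$ has center directions for \eqref{ham} that are not tangent to it. In \cite{MQSY} the graph of $\nabla V$ is therefore built from strong unstable leaves, and the regularity of that lamination limits the exponent. We use instead that, at normal displacement $n$, the normal momentum is of order $|n|$ and the tangential momentum is of order $|n|^2$. Writing them as $Pn$ and $U(n,n)$ lifts \eqref{ham} to a system for $(x,P,U)$. In this system every direction transverse to the desired graph is contracted, at rate at worst $\|\sN_t\|^2\|\sT_t^{-1}\|$. Fenichel's theorem then applies, and the square accounts for the factor $2$ in $r_*$. A version of $Q$ and the idea of proving exactness by flowing backward are already in \cite{MQSY}. The identification of the resulting solution with $V$ is the verification argument of \cite{FW12}.

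\medskip
\paragraph{\bf Comments on the proofs of Theorems \ref{thm-optimal} and \ref{thm-example}}
Part (1) of Theorem \ref{thm-optimal} rests on a known property of $C^2$ functions with quadratic growth \cite{RB23}. For part (2), we add a small bump to $A$ near a typical point of $\AAa$. The change in $V$ is transported along a vector field. After time $T$ it has height about $e^{-2\ka T}$ and width about $e^{-\la T}$, which is incompatible with a $C^r$ bound when $r\la>2\ka$. Local perturbations are used in a similar spirit for Anosov foliations in \cite{HW99}, and Corollary \ref{cor} is analogous to Ma\~n\'e's theorem on persistent manifolds \cite{Man78}. Theorem \ref{thm-example} is a deterministic counterpart of the dense shocks of Burgers' equation with Brownian data \cite{Sin92}. Its proof is topological.

\subsection{Applications}

If $\AAa$ is an equivalence class and the stationary or quasi-stationary densities $u_\ep$ are tight, then $-\frac{\ep^2}{2}\ln u_\ep\to V$ in $\Om^V$ under the smoothness assumptions of \cite{MQSY}. Our theorems then describe the rate function of these densities. For smooth data and any normally hyperbolic $\AAa$, the flux $\gamma=b+A\nabla V$ is $C^1$ and orthogonal to $\nabla V$ on a set of full measure in $\Om^V$. The prefactor equation of \cite{MQSY}, which involves $D^2V$, has H\"older coefficients there. Theorem \ref{thm-example} shows that without normal hyperbolicity $D^2V$ need not exist on any open set near $\AAa$.

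\subsection{Organization of the rest of the paper}

Section \ref{sec-growth} contains two preliminary estimates. Theorems \ref{thm-local} and \ref{thm-global} are proved in Section \ref{sec-regularity}, Theorem \ref{thm-optimal} in Section \ref{sec-optimal}, and Theorem \ref{thm-example} in Section \ref{sec-example}. Appendix \ref{app} states the invariant manifold theorems that we use. We write $\lesssim$ and $\approx$ for inequalities up to multiplicative constants.

\section{\bf Growth estimates}\label{sec-growth}

We assume {\bf(H1)}--{\bf(H2)} from now on.

\begin{lem}\label{lem-growth}
One has $V_A\approx\dA^2$ near $\AAa$. Moreover, there are a compact neighborhood $\mathcal K$ and a neighborhood $\UU$ of $\AAa$ such that, if $0\le\ep\le\frac12$ and $(1-\ep)A\le A'\le(1+\ep)A$ on $\mathcal K$, then $(1-\ep)V_{A'}\le V_A\le(1+\ep)V_{A'}$ on $\UU$.
\end{lem}

\begin{proof}
Let $y\in\AAa$ be a point nearest to $x$. The path $\vp^t(y)+(1+t)_+(x-y)$ has action $O(|x-y|^2)$, which gives the upper bound.

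Choose $T$ and a small $\mathcal K=\{\dA\le\de_0\}$ with $\dA\circ\vp^T\le\frac12\dA$ on $\mathcal K$. If $\phi\in\Phi_x$ stays in $\mathcal K$, Gr\"onwall's inequality gives
\[
\dA(\phi(t+T))\le\tfrac12\dA(\phi(t))+C\sqrt{I(\phi)},\quad t\le-T.
\]
Iterating from $-\infty$ yields $\dA(x)\le2C\sqrt{I(\phi)}$. Applied up to the first exit time, this also shows that leaving $\mathcal K$ costs at least a fixed positive amount, uniformly for $A'$ as in the statement. Hence only paths in $\mathcal K$ matter near $\AAa$. The lower bound follows, and so does the last assertion, by comparing the two Lagrangians on $\mathcal K$.
\end{proof}

When $\AAa$ is a submanifold, put $c_t(y)=\max\{1,\|\sT_t(y)^{-1}\|\}$.

\begin{lem}\label{lem-rate}
For $r>0$, one has $r<r_*$ if and only if $\max_{\AAa}\|\sN_t\|^2c_t^r\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
The functions $f_t=\ln(\|\sN_t\|^2c_t^r)$ are continuous and subadditive. By \cite{Sch98}, $\lim_t\frac1t\max_{\AAa}f_t$ equals the supremum over ergodic $\mu$ of $\lim_t\frac1t\int f_t\,d\mu=-2\ka(\mu)+r\la(\mu)_+$. Since $\ka(\mu)\ge\be$ and $\la(\mu)$ is bounded above, this supremum is negative exactly when $r<r_*$. By subadditivity, the limit is negative exactly when $\max_{\AAa}f_t\to-\infty$.
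\end{proof}

\section{\bf Regularity of the quasi-potential}\label{sec-regularity}

In this section the assumptions of Theorem \ref{thm-local} are in force, and $j=\lfloor r\rfloor-1\ge1$. We put
\[
m_t=\|\sN_t\|^2c_t\ \text{ in case (i)},\qquad m_t=\|\sN_t\|c_t\ \text{ in case (ii)}.
\]
By Lemma \ref{lem-rate}, in both cases
\begin{equation}\label{rates}
m_tc_t^{\,r-1}\to0\quad\text{and}\quad\|\sN_t\|c_t\to0\quad\text{uniformly on }\AAa.
\end{equation}

\subsection{The lifted Hamiltonian system}

Fix a $C^k$ subbundle $E\subset\AAa\times\R^d$ complementary to $T\AAa$, and identify $E_y$ with $\R^d/T_y\AAa$. The map $(y,n)\mapsto y+n$ is a $C^k$ diffeomorphism near the zero section of $E$.

A chart of $\AAa$ and a frame of $E$ give coordinates $x=\iota(\th)+e(\th)n$. Their Jacobian $\Lambda(\th,n)$ is affine in $n$ with $C^{k-1}$ coefficients. Write $\Lambda^{-1}b=(f,g)$ and $\tilde A=\Lambda^{-1}A\Lambda^{-\top}$. These functions, and also their first derivatives in $n$, are $C^{k-1}$. Since $g(\th,0)=0$, we have
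\[
g=B(\th,n)n,\qquad B=\int_0^1\pa_ng(\th,sn)\,ds\in C^{k-1}.
\]
On $\AAa$, the matrices $\pa_\th f$ and $B$ generate $\sT_t$ and $\sN_t$, and $\tilde A^{nn}=\bar A$.

The positive definite form $Q$ in \eqref{def-Q} is the invariant section of the affine equation
\begin{equation}\label{lyap}
\dot Q=BQ+QB^\top+2\bar A
\end{equation}
over the flow on $\AAa$. The linear part has norm at most $\|\sN_t\|^2$, so $Q\in C^j$ by \eqref{rates} and Theorem \ref{thm-app}(1). Let $\hat\sN_t$ be the cocycle on $E$ generated by $B+2\bar AQ^{-1}$. By \eqref{lyap},
\begin{equation}\label{hatN}
\hat\sN_t(y)=Q(\vp^ty)\sN_t(y)^{-\top}Q(y)^{-1},\qquad\text{so}\qquad\|\hat\sN_t^{-1}\|\approx\|\sN_t\|.
\end{equation}

\begin{lem}\label{lem-lift}
There are a vector bundle $\FF$ over $\AAa$, a vector field $Z$ on the part of $E\oplus\FF$ where $n$ is small, and a map $\Theta(y,n,\zeta)=(y+n,p(y,n,\zeta))$, both of class $C^{\lceil r\rceil-1}$, with the following properties.
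\begin{itemize}
\item[(1)] $\Theta$ sends trajectories of $Z$ to solutions of \eqref{ham}, and $p=0$ when $n=0$.
\item[(2)] In a chart, the $n$-component of $Z$ is $\hat B(\th,n,\zeta)n$ with $\hat B\in C^{\lceil r\rceil-1}$. On $\{n=0\}$, the flow of $Z$ covers $\vp^t$ and has a $C^j$ invariant section $\zeta_0$.
\item[(3)] Along $\zeta_0$, one has $\hat B=B+2\bar AQ^{-1}$, and $\pa_np$ is $Q^{-1}$ regarded as a map into the conormal space. The fibre derivative of the time-$t$ map along $\zeta_0$ is block triangular, with diagonal blocks of norm $\lesssim m_t$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Case} (i). Let $(p_\th,p_n)=\Lambda^\top p$ be the momentum in a chart. Put $\zeta=(P,U)$, where $P$ is a square matrix and $U$ is a symmetric bilinear map, and define $\Theta$ by
\[
p_n=Pn,\qquad p_\th=U(n,n).
\]
Under a change of chart $\th'=\th'(\th)$, $n'=M(\th)n$, one has $p_n=M^\top p_n'$ and $p_\th=(D\th')^\top p_\th'+(\pa_\th M\,n)^\top p_n'$. Thus $(P,U)$ transforms linearly with $C^{k-1}$ coefficients. This defines the bundle $\FF$ and the map $\Theta$ globally.

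Substitute these expressions in Hamilton's equations for $f\cdot p_\th+Bn\cdot p_n+\tilde A(p,p)$. We get $\dot\th=f+2(\tilde Ap)^\th$ and
\begin{align*}
\dot n&=\hat Bn,\qquad \hat B:=B+2\tilde A^{nn}P+2\tilde A^{n\th}U(n,\cdot),\\
\dot p_n&=-(\pa_ng)^\top Pn-(\pa_nf)^\top U(n,n)-\pa_n\tilde A(p,p)=:S_1n,\\
\dot p_\th&=-(\pa_\th f)^\top U(n,n)-(\pa_\th B\,n)^\top Pn-\pa_\th\tilde A(p,p)=:S_2(n,n).
\end{align*}
Each factor $p$ contains a factor $n$. Hence the matrix $S_1$ and the symmetric bilinear map $S_2$ can be read off as $C^{k-2}$ functions of $(\th,n,P,U)$. Define $Z$ in the chart by the equations for $\th$ and $n$ together with
\[
\dot P=S_1-P\hat B,\qquad \dot U=S_2-U(\hat B\,\cdot,\cdot)-U(\cdot,\hat B\,\cdot).
\]
Then (1) holds in the chart.

Two local fields satisfying (1) have the same $(\th,n)$-components, and their difference satisfies $\dot Pn=0$ and $\dot U(n,n)=0$. Dividing by $|n|$ and $|n|^2$ and letting $n\to0$ along rays shows that the difference vanishes on $\{n=0\}$. Property (1) is preserved by convex combinations. So a partition of unity on $\AAa$ gives a global $C^{k-2}$ field $Z$, whose restriction to $\{n=0\}$ is given by the local formulas:
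\begin{align}
\dot P&=-B^\top P-PB-2P\bar AP,\label{riccati}\\
\dot U&=-(\pa_\th f)^\top U-U(\hat B\,\cdot,\cdot)-U(\cdot,\hat B\,\cdot)+S_0(\th,P).\label{eqU}
\end{align}
Here $\hat B=B+2\bar AP$, and $S_0$ does not depend on $U$.

By \eqref{lyap}, $P=Q^{-1}$ solves \eqref{riccati}. The linearization of \eqref{riccati} there has solution operator $\Delta\mapsto\hat\sN_t^{-\top}\Delta\hat\sN_t^{-1}$, of norm $\lesssim\|\sN_t\|^2$. With $P=Q^{-1}$, equation \eqref{eqU} is affine with $C^j$ coefficients. Its linear part has solution operator
\[
\Delta\mapsto\sT_t^{-\top}\Delta(\hat\sN_t^{-1}\cdot,\hat\sN_t^{-1}\cdot),
\]
of norm $\lesssim m_t$. By \eqref{rates} and Theorem \ref{thm-app}(1), it has a $C^j$ invariant section $U_0$. Take $\zeta_0=(Q^{-1},U_0)$.

\emph{Case} (ii). Take $\FF=\operatorname{Hom}(E,\R^d)$ and $p=Pn$, where $p$ is the Euclidean momentum. Then $\dot n=\hat Bn$ with $\hat B=B+2(\Lambda^{-1}AP)^n$, and we set
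\[
\dot P=-Db(x)^\top P-(Pn)^\top\nabla A(x)P-P\hat B.
\]
These local fields are $C^{k-1}$ and are patched as before. Over $n=0$, the subbundle of maps $P$ with conormal values is invariant, and on it the equation is \eqref{riccati}. So $\zeta_0=Q^{-1}$ is an invariant section. On the quotient by this subbundle, the linearized solution operator is $\Delta\mapsto\sT_t^{-\top}\Delta\hat\sN_t^{-1}$, of norm $\lesssim m_t$.
\end{proof}

\subsection{Local regularity}

\begin{proof}[Proof of Theorem \ref{thm-local}]
We divide the proof into three steps.

\medskip
\paragraph{\bf Step 1} We construct a $C^{r-1}$ invariant graph $p=F(x)$.

Let $Z_\de$ be the pullback of $Z$ by $(y,n,\zeta)\mapsto(y,\de n,\zeta)$. By Lemma \ref{lem-lift}(2), $Z_\de\to Z_0$ in $C^1$ on compact sets as $\de\to0$. In the limit field, $(y,\zeta)$ evolves as it does on $\{n=0\}$, and $\dot n=\hat B(\th,0,\zeta)n$. Hence $Z_0$ is tangent to the graph of $(y,n)\mapsto\zeta_0(y)$. On this graph, \eqref{riccati} gives
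\[
\frac{d}{dt}\,n^\top Q^{-1}n=2(Q^{-1}n)^\top\bar A(Q^{-1}n)>0\quad\text{for }n\ne0.
\]
So the graph is overflowing over $\BB=\{n^\top Q^{-1}n\le\ep\}$ for every $\ep>0$.

Fix $T$ large. At $n=0$, the backward time-$T$ derivative along the graph is block diagonal, with blocks $\sT_T^{-1}$ and $\hat\sN_T^{-1}$. Its norm is therefore at most $c_T$. The map induced on the quotient is the fibre derivative in Lemma \ref{lem-lift}(3). Rescaling the metric on one of the two blocks makes the off-diagonal block as small as we wish, so this map has norm at most $Cm_T$ with $C$ independent of $T$. By \eqref{rates} and \eqref{hatN}, we can choose $T$ so that
\[
Cm_Tc_T^{\,r-1}<1\quad\text{and}\quad\|\hat\sN_T^{-1}\|c_T<1\quad\text{on }\AAa.
\]
By continuity, \eqref{gap} holds with $s=r-1$ over $\BB$ when $\ep$ is small.

Theorem \ref{thm-app}(2) now gives, for small $\de$, a $C^{r-1}$ overflowing section $\si$ for $Z_\de$ that is $C^1$-close to $\zeta_0$. On $\{n=0\}$ we have $Z_\de=Z_0$, and $\zeta_0$ attracts nearby sections. Hence $\si(y,0)=\zeta_0(y)$. Define
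\[
F(y+\de n)=p(y,\de n,\si(y,n)).
\]
Then $F$ is $C^{r-1}$ on a neighborhood $\UU$ of $\AAa$, and its graph is backward invariant under \eqref{ham}. It vanishes on $\AAa$, and $DF(y)$ is the form described in the theorem.

\medskip
\paragraph{\bf Step 2} We show that $F$ is the gradient of a solution of the Hamilton--Jacobi equation.

Let $\psi^t$ be the flow of $X=b+2AF$. In the rescaled variables, $\psi^{-T}$ preserves $\{n=0\}$ and is $C^1$-close to the corresponding map for $Z_0$. So, for small $\ep$ and $\de$, there is $\vartheta<1$ such that in these variables
\[
|n(\psi^{-T}x)|\max\{1,\|D\psi^{-T}(x)\|\}\le\vartheta|n(x)|,\quad x\in\UU.
\]
We iterate this and use $|F|\lesssim|n|$. It follows that both $F\circ\psi^{-t}$ and the pulled-back one-form $(\psi^{-t})^*F$ tend to zero uniformly and exponentially. Conservation of $H$ then gives $H(x,F(x))=0$, and hence $F\cdot X=F^\top AF$.

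Let $x(t)$ be a trajectory of $X$, let $p(t)=F(x(t))$, and let $\dot v=DX\,v$. By \eqref{ham},
\[
\frac d{dt}(p\cdot v)=-H_x\cdot v+p\cdot DX\,v=D\big(F\cdot X-H(\cdot,F)\big)v=D(F^\top AF)v.
\]
Therefore
\[
F-(\psi^{-t})^*F=\nabla\int_0^t(F^\top AF)\circ\psi^{-s}\,ds.
\]
Letting $t\to\infty$ gives $F=\nabla W$, where $W=\int_0^\infty(F^\top AF)\circ\psi^{-s}\,ds$. Thus $W\in C^r$, $H(x,\nabla W)=0$, and $W\approx\dA^2$ near $\AAa$.

\medskip
\paragraph{\bf Step 3} We identify $W$ with $V$.

Choose $\rho_0>0$ so small that $\OO=\{W<\rho_0\}$ has compact closure in the interior of $\UU$. This set is backward invariant under $\psi^t$. The equation for $W$ gives
\[
L(x,v)=\nabla W(x)\cdot v+\tfrac14(v-X(x))^\top A^{-1}(x)(v-X(x)).
\]
Hence a path that starts from $\AAa$ at $t=-\infty$ and reaches $\pa\OO$ costs at least $\rho_0$. A path in $\OO$ that ends at $x$ costs at least $W(x)$, with equality only for $\phi(t)=\psi^t(x)$. So $V=W$ on $\OO=\{V<\rho_0\}$, and the minimizers are as stated.

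Finally, fix $\OO$ for the exponent $2$, and let $r$ be any admissible exponent. Let $\Phi_H^t$ be the flow of \eqref{ham}, and write
\begin{equation}\label{exp-map}
\Phi_H^t(z,\nabla V(z))=(e_t(z),p_t(z)).
\end{equation}
Given $x\in\OO$ and $t$ large, $V$ is $C^r$ near $z=\psi^{-t}(x)$. Near $z$, the maps $e_t$ and $p_t$ are $C^{r-1}$, and $e_t=\psi^t$ is a local diffeomorphism. So $\nabla V=p_t\circ e_t^{-1}$ is $C^{r-1}$ near $x$.
\end{proof}

\subsection{Global regularity}

The argument follows the scheme of \cite{DD85}, with a measure estimate added.

\begin{proof}[Proof of Theorem \ref{thm-global}]
Fix $\rho<\rho_V$, so that $\{V\le\rho\}$ is compact. If $I(\phi)\le V(\phi(0))+\ep$, then $V(\phi(t))\le V(\phi(t'))+\ep$ for $t\le t'\le0$. By {\bf(H1)} and Gr\"onwall's inequality, the cost of remaining in $\{\rho_0/3\le V\le\rho\}$ for a time $T$ tends to infinity with $T$. So there is $T$ such that every nearly minimizing path ending in $\{V<\rho\}$ satisfies $V(\phi(-T))\le\rho_0/2$. On $\{V<\rho\}$ we therefore have
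\[
V(x)=\min\Big\{V(\phi(-T))+\int_{-T}^0L(\phi,\dot\phi)\,dt:\ \phi(0)=x\Big\}.
\]
This is a fixed-time problem whose minimizers stay in a compact set and whose initial cost is $C^r$ near their starting points.

We use the following standard facts about such problems; see \cite[Chapters 4 and 6]{CS04}.
\begin{itemize}
\item Minimizers exist and have the form $t\mapsto e_{t+T}(z)$, with $e_t$ as in \eqref{exp-map}.
\item The value function is locally semiconcave, and its points of non-differentiability form a countably $(d-1)$-rectifiable set. The minimizer is unique at every other point.
\item For $-T<t<0$, the restriction of a minimizer to $[-T,t]$ is the unique minimizer for its endpoint, and $De_{t+T}(z)$ is invertible.
\end{itemize}

Let $G$ be the set of $x\in\Om^V$ that have a unique minimizer $\phi$ and for which $De_T(\phi(-T))$ is invertible. This condition does not depend on the large time $T$, because $e_{T+t}\circ\psi^{-t}=e_T$. If $x\in G$, compactness shows that minimizers for points near $x$ start near $\phi(-T)$. By the inverse function theorem, those points lie in $G$, and $\nabla V=p_T\circ e_T^{-1}$ near $x$. So $G$ is open and $V\in C^r(G)$.

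Every minimizer lies in $G$ for $t<0$ and eventually enters the connected set $\OO\subset G$. Hence $G$ is dense and connected. The set $\Om^V\setminus G$ is covered by the rectifiable set above and the critical values of the $C^j$ maps $e_T$, $T\in\mathbb N$. The critical values of a $C^j$ map between open subsets of $\R^d$ are null in dimension $d-1+1/j$ \cite[3.4.3]{Fed69}. This completes the proof.
\end{proof}

\section{\bf Optimality of the exponent}\label{sec-optimal}

\subsection{Structure of the attractor}

\begin{proof}[Proof of Theorem \ref{thm-optimal}(1)]
Fix $y\in\AAa$, and let $\Pi$ be the orthogonal projection onto the range of $D^2V(y)$. Near $y$, the set $\Sigma=\{\Pi\nabla V=0\}$ is a $C^{r-1}$ manifold. It contains $\AAa$ locally and is tangent to $\ker D^2V(y)$ at $y$.

Suppose that points $x\in\Sigma\setminus\AAa$ accumulate at $y$, and let $x'\in\AAa$ be nearest to $x$. The direction of $x-x'$ approaches $\ker D^2V(y)$. Taylor's formula at $x'$ then gives $V(x)=o(\dA(x)^2)$, contrary to Lemma \ref{lem-growth}. So $\AAa=\Sigma$ near $y$, and $T_y\AAa=\ker D^2V(y)$.
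\end{proof}

\subsection{A Lyapunov regular orbit}

We prove part (2) by contradiction. After decreasing $r$, we may assume that it is not an integer. Put $\al=\min\{r-2,1\}$.

If the set in question is not meagre, then for some $m$ the closure of
\[
\{A\in\DD:\|V_A\|_{C^r(\{\dA<1/m\})}\le m\}
\]
has an interior point $A$. We use Lemma \ref{lem-growth} and the lower semicontinuity of H\"older norms. They give a neighborhood $\UU$ of $\AAa$ and an integer $K$ such that
\begin{equation}\label{baire}
\|V_{A+aI}\|_{C^r(\UU)}\le m\quad\text{for all }a\in C_c^\infty(\UU)\text{ with }\|a\|_{C^K}\text{ sufficiently small}.
\end{equation}

Write $V=V_A$ and $P=D^2V$. Let $\psi^t$ be the flow of the $C^{1+\al}$ field $X=b+2A\nabla V$. By the proof of part (1), $|\nabla V|^2\approx V\approx\dA^2$ near $\AAa$. Differentiating $H(x,\nabla V)=0$ gives
\begin{equation}\label{dHJ}
PX=-Db^\top\nabla V+O(|\nabla V|^2).
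\end{equation}
Consequently $P(\vp^ty)D\psi^t(y)=D\vp^t(y)^{-\top}P(y)$ for $y\in\AAa$. So $D\psi^t$ equals $\sT_t$ on $T\AAa$, and on the quotient it is conjugate to the expanding cocycle $\sN_t^{-\top}$.

Since $r>r_*$, there is an ergodic measure whose exponents satisfy $r\la>2\ka$. Choose a point $y$ that is recurrent and satisfies the conclusions of Oseledets' theorem for these cocycles. Put $y_t=\vp^t(y)$ and
\[
\Psi(t,s)=D\psi^{t-s}(y_s),\qquad R(t,s)=D\vp^{t-s}(y_s)^{-\top}\big|_{(T_{y_s}\AAa)^\perp}.
\]
Let $\Pi^-(s)$ and $\Pi^+(s)$ be the complementary projections onto the sums of the Oseledets spaces of $\Psi$ with non-positive and with positive exponents. The range of $\Pi^-(s)$ lies in $T_{y_s}\AAa$. The smallest exponents of $\Psi$ and $R$ are $-\la$ and $\ka$. The tempered estimates along a regular orbit \cite{BP07} give, uniformly for $0\le t\le s\le T$,
\begin{gather}
\|\Psi(s,t)\Pi^-(t)\|+\|\Psi(t,s)\Pi^+(s)\|\le e^{o(T)},\label{green}\\
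\|\Psi(t,s)\|\le e^{\la(s-t)+o(T)},\qquad\|R(t,s)\|\le e^{-\ka(s-t)+o(T)}.\label{backward}
\end{gather}

There are also unit vectors $\xi\in T_y\AAa$ and $\eta\perp T_y\AAa$ such that, with $\xi_t=\Psi(t,0)\xi$,
\[
|\xi_t|=e^{-\la t+o(t)},\qquad |R(t,0)\eta|=e^{\ka t+o(t)}\qquad\text{as }t\to\infty.
\]
If $b(y)=0$, we take $\xi$ to be the real part of an eigenvector of $Db(y)|_{T_y\AAa}$ whose eigenvalue has real part $-\la$. If $b(y)\ne0$, recurrence shows that $|b(y_t)|\not\to0$. So in this case $\xi_t$ is never parallel to $b(y_t)$.

Fix $0<\ep<\min\{\la/3,(r\la-2\ka)/(K+6)\}$. For large $T$, set
\[
\rho=e^{-\ep T},\qquad \rho'=\rho/T^2,\qquad \de=\rho^2e^{-\ka T}.
\]
The next lemma selects the position of the bump.

\begin{lem}\label{lem-select}
Let $t_1$ be sufficiently large. For all large $T$, there are $u_0\in[\rho/2,\rho]$ and a set $S\subset[-\rho,0]$ of measure at least $\rho/2$ such that $z=y+u_0\xi$ satisfies
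\[
|y_t+u\xi_t-z|>2\rho'\quad\text{for all }u\in S,\ t\in[-t_1,T].
\]
\end{lem}

\begin{proof}
Call $(u,t)$ a \emph{hit} if the inequality fails. We use the bound $|\xi_t|\le Ce^{-\la t/2}$ for $t\ge0$.

\emph{Case $b(y)=0$.} Take $u_0=\rho$. If $t_1$ is large, there is no hit with $t\ge t_1$. A hit with $u\le0$ and $|t|\le t_1$ forces $\xi_t$ to make an angle $O(\rho'/\rho)$ with $-\xi$. This is impossible if the eigenvalue is real. Otherwise it confines $t$ to within $O(\rho'/\rho)$ of finitely many values. It then confines $u$ to finitely many intervals of length $O(\rho')=o(\rho)$.

\emph{Case $b(y)\ne0$.} Let $\ell$ be a linear form with $\ell(b(y))=0$ and $\ell(\xi)=1$. A hit with $t\ge t_1$ and $|u|\le\rho$ implies
\[
|y_t-y|\le3\rho\quad\text{and}\quad u_0=\ell(y_t-y)+O(\rho e^{-\la t/2}+\rho').
\]
For a small fixed $t_0>0$, the times in $[it_0,(i+1)t_0]$ at which $|y_t-y|\le3\rho$ lie in an interval of length $O(\rho)$. On that interval $\ell(y_t)$ varies by $O(\rho^2)$. Summing over $i$, the values of $u_0$ that allow a hit with $t\in[t_1,T]$ have measure at most $C(\rho e^{-\la t_1/2}+T\rho')$. This is less than $\rho/2$ when $t_1$ and $T$ are large. Choose $u_0$ outside this set.

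A hit with $|t|\le t_1$ forces $t=t_i+O(\rho)$, where $t_i$ is one of the finitely many times in $[-t_1,t_1]$ with $y_{t_i}=y$. Then
\[
y_t+u\xi_t-y=(t-t_i)b(y)+u\xi_{t_i}+O(\rho^2).
\]
Since $b(y)$ and $\xi_{t_i}$ are independent, $u$ is again confined to finitely many intervals of length $O(\rho')$.

In both cases, remove these intervals from $[-\rho,0]$ to obtain $S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-optimal}(2)}

In this subsection, $c>0$ is independent of $T$ and $t_1$ and may decrease from line to line. Factors $e^{o(T)}$ can therefore be absorbed in powers $\rho^c$.

\medskip
\paragraph{\bf Step 1} We perturb $A$ and derive a transport equation.

Let $0\le\chi\le1$ be smooth, supported in the open unit ball, and equal to $1$ on the ball of radius $\frac12$. Put
\[
a(x)=\rho^{K+1}\chi\big((x-z)/\rho'\big),\qquad V'=V_{A+aI},\qquad w=V-V'.
\]
Since $\|a\|_{C^K}\lesssim\rho T^{2K}\to0$, the bound \eqref{baire} applies, and $\|w\|_{C^r(\UU)}\le2m$. Lemma \ref{lem-growth} gives $|w|\lesssim\rho^{K+1}$. By interpolation, on a smaller fixed neighborhood of $\AAa$,
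\[
\|w\|_{C^2}\le\rho^c,\qquad\text{and hence}\qquad|\nabla w|\le\rho^c\dA .
\]

Subtracting the equations for $V$ and $V'$ gives
\[
\bar X\cdot\nabla w=a|\nabla V'|^2,\qquad\text{where }\bar X=b+A(\nabla V+\nabla V')=X-A\nabla w.
\]
The field $\bar X$ equals $X$ on $\AAa$, and $\|\bar X-X\|_{C^1}\le\rho^c$. Near $\AAa$ we also have $|\nabla V'|^2\approx V$ and
\begin{equation}\label{monotone}
\bar X\cdot\nabla V=\nabla V^\top A(\nabla V-\nabla w)\ge cV.
\end{equation}
So backward trajectories $x(t)$ of $\bar X$ converge to $\AAa$, and
\begin{equation}\label{transport}
w(x(T))=\int_{-\infty}^Ta(x(t))|\nabla V'(x(t))|^2dt .
\end{equation}

\medskip
\paragraph{\bf Step 2} We construct trajectories $x_u$ of $\bar X$, for $|u|\le\rho$, such that
\begin{gather}
x_u(T)=x_0(T)+u\xi_T,\label{affine}\\
x_u(t)=y_t+u\xi_t+O(\rho^{1+c}),\quad -t_1\le t\le T,\label{shadow}\\
V(x_u(0))\approx\de^2.\label{height}
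\end{gather}

The curve $y_t+\zeta(t)$ is a trajectory of $\bar X$ if and only if $\dot\zeta=DX(y_t)\zeta+h(t,\zeta)$. Here $h(t,0)=0$, and $h$ has Lipschitz constant at most $\rho^c$ on $|\zeta|\le\sqrt\rho$. Let $v_0\perp T_{y_T}\AAa$ satisfy $P(y_T)v_0=\de R(T,0)\eta$, so that $|v_0|\le\rho^2e^{o(T)}$. By \eqref{green}, the right-hand side of
\[
\zeta(t)=\Psi(t,T)\Pi^+(T)v_0+\int_0^t\Psi(t,s)\Pi^-(s)h\,ds-\int_t^T\Psi(t,s)\Pi^+(s)h\,ds
\]
is a contraction on the ball of radius $\rho^{3/2}$ in $C([0,T];\R^d)$. Its fixed point satisfies $\sup|\zeta|\le\rho^2e^{o(T)}$ and $\zeta(T)=\Pi^+(T)v_0+O(\rho^{2+c})$. Put $x_0=y_t+\zeta$, and define $x_u$ by \eqref{affine}.

We use the following consequence of Duhamel's formula twice. Suppose that a linear equation has propagator $\Xi$ with $\|\Xi(t,s)\|\le e^{\gamma(s-t)+o(T)}$ for $0\le t\le s\le T$. Suppose that $v$ solves it on $[t,T]$ up to an error of size at most $\rho^c|v|$. Then, for large $T$,
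\begin{equation}\label{duhamel}
|v(t)-\Xi(t,T)v(T)|\le\rho^{c/2}e^{\gamma(T-t)}|v(T)| .
\end{equation}
Indeed, the supremum $m_0$ of $e^{-\gamma(T-s)}|v(s)|$ over $[t,T]$ satisfies $m_0\le e^{o(T)}(|v(T)|+T\rho^cm_0)$. Hence $m_0\le e^{o(T)}|v(T)|$, and the Duhamel integral obeys \eqref{duhamel}.

First take $v=x_u-x_0$, $\Xi=\Psi$ and $\gamma=\la$. As long as $|v|\le\frac12\sqrt\rho$, the estimates \eqref{backward} and \eqref{duhamel} give $v(t)=u\xi_t+O(\rho^{1+c})$. By continuity this holds on all of $[0,T]$. Gr\"onwall's inequality extends \eqref{shadow} to the fixed interval $[-t_1,0]$.

Next let $p=\nabla V(x_u)$. By \eqref{dHJ}, \eqref{shadow} and the bound on $\nabla w$,
\[
\dot p=-Db(y_t)^\top p+O(\rho^c|p|),\quad 0\le t\le T.
\]
If $y'\in\AAa$ is nearest to $x_u(t)$, then $p=P(y_t)(x_u-y')+O(\rho^\al\dA(x_u))$. So the orthogonal projection $q=\Pi_tp$ of $p$ onto $(T_{y_t}\AAa)^\perp$ satisfies $|p-q|\lesssim\rho^\al|p|$.

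The conormal bundle is invariant under the adjoint equation. Therefore the bounded operator $\dot\Pi_t-\Pi_tDb^\top+Db^\top\Pi_t$ vanishes on it, and $\dot q+Db(y_t)^\top q$ is a conormal vector of size $O(\rho^c|q|)$. Since $|u\xi_T|\le\rho^3$ and $P(y_T)\Pi^-(T)=0$, we have
\[
q(T)=\de R(T,0)\eta+O(\rho^{2+c}).
\]
Now \eqref{duhamel} with $\Xi=R$ and $\gamma=-\ka$ gives $q(0)=\de(\eta+O(\rho^c))$. This proves \eqref{height}.

\medskip
\paragraph{\bf Step 3} We estimate $g(u)=w(x_u(T))$.

Let $\nu=|X(z)|$. Then $\nu\approx1$ if $b(y)\ne0$, and $\nu\approx\rho$ if $b(y)=0$. In both cases $\rho'=o(\nu)$, and $|\bar X-X(z)|\le\nu/2$ on the ball of radius $c\nu$ about $z$. A trajectory that meets the support of $a$ therefore stays in that ball for a time bounded below. During this time it advances in the direction of $X(z)$ at speed at least $\nu/2$. Hence any trajectory spends at most $C\rho'/\nu$ in the support of $a$ during each unit of time.

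Put $\Gamma=\rho^{K+1}\de^2\rho'/\nu$. By \eqref{shadow}, $x_{u_0}(t)$ lies within $\rho'/2$ of $z$ for $0\le t\le c\rho'/\nu$. So \eqref{monotone}, \eqref{transport} and \eqref{height} give
\[
g(u_0)\ge c\,\Gamma .
\]
For $u\in S$, Lemma \ref{lem-select} and \eqref{shadow} show that $x_u$ avoids the support of $a$ during $[-t_1,T]$. Moreover, $V(x_u(t))\lesssim e^{ct}\de^2$ for $t\le0$. Hence
\[
0\le g(u)\le Ce^{-ct_1}\Gamma,\quad u\in S .
\]
The constants here do not depend on $t_1$ or $T$.

By \eqref{affine} and the $C^r$ bound on $w$, the function $g$ is within $C(\rho|\xi_T|)^r$ of a polynomial of degree at most $\lfloor r\rfloor$ on $[-\rho,\rho]$. Since $|S|\ge\rho/2$, the supremum of such a polynomial on $[-\rho,\rho]$ is at most a constant $C(r)$ times its supremum on $S$. This is Remez's inequality, and it follows from Lagrange interpolation at well-separated points of $S$. Thus
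\[
c\,\Gamma\le Ce^{-ct_1}\Gamma+C(\rho|\xi_T|)^r .
\]
Fix $t_1$ so large that the first term on the right can be absorbed. Then
\[
e^{-(2\ka+(K+6)\ep)T+o(T)}\le\Gamma\le e^{-r\la T+o(T)}\quad\text{as }T\to\infty .
\]
This contradicts the choice of $\ep$ and completes the proof. \qed

\section{\bf A quasi-potential with dense singularities}\label{sec-example}

\subsection{The system}

Let $e^{\pm\la}$, with $\la>0$, be the eigenvalues of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Let $\mathcal L$ be the lattice $\mathbb Z^2$ written in eigencoordinates $(s,u)$. Let $M$ be the quotient of $\R^3=\{\th=(s,u,\tau)\}$ by the translations in $\mathcal L$ and the map $(s,u,\tau)\mapsto(e^{-\la}s,e^\la u,\tau-1)$. Give $M$ the metric for which the invariant frame
\[
X_1=e^{\la\tau}\pa_s,\qquad X_2=e^{-\la\tau}\pa_u,\qquad X_3=\pa_\tau
\]
is orthonormal. The field $X_3$ generates a transitive Anosov flow.

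The functions $\hat s=e^{-\la\tau}s$ and $\hat u=e^{\la\tau}u$ are well defined near the periodic orbit $s=u=0$. Choose a smooth function $a\ge1$ on $M$ with
\[
a=1+\hat s^2+\hat u^2\quad\text{for }|\hat s|,|\hat u|\le2\ep_0 .
\]

Embed $M$ in $\R^7$. Since $M$ is parallelizable, its normal bundle is stably trivial. As the rank $4$ exceeds $\dim M$, it is trivial. So a tubular neighborhood $\Om$ is diffeomorphic to $M\times\R^4=\{(\th,n)\}$. Put $\be=r_0\la/2$, so that $\be<\la<2\be$, and take
\[
b=X_3-\be n\cdot\pa_n,\qquad A=\sum_{i=1}^3X_i\otimes X_i+a(\th)\sum_{i=1}^4\pa_{n_i}\otimes\pa_{n_i}.
\]
Then {\bf(H1)}--{\bf(H2)} hold with $\AAa=M\times\{0\}$, and $r_*=2\be/\la=r_0$. Transitivity implies that any two points of $\AAa$ are joined by paths of arbitrarily small action. So $\AAa$ is an equivalence class.

For a path $\th(\cdot)$, let $\al=(e^{-\la\tau}\dot s,\,e^{\la\tau}\dot u,\,\dot\tau-1)$. Minimizing over the $n$-component by the Cauchy--Schwarz inequality gives
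\begin{equation}\label{reduced}
V(\th,n)=\min_{\th(0)=\th}\Big[\frac14\|\al\|_{L^2}^2+\frac{|n|^2}{4Y}\Big],\qquad Y=\int_{-\infty}^0e^{2\be t}a(\th(t))\,dt\approx1 .
\end{equation}
The minimum is attained, by weak compactness in $L^2$.

\subsection{Proof of Theorem \ref{thm-example}}

We take $0<|n|<n_0$ with $n_0$ small. Paths are lifted to $\R^3$ with $|\tau(0)|\le1$.

\medskip
\paragraph{\bf Step 1} We describe the minimizers.

For a minimizer, $\|\al\|_{L^2}\lesssim|n|$. Hence $|\tau(t)-\tau(t')-(t-t')|\le|t-t'|^{1/2}$ if $n_0$ is small. Put $\eta=|n|^2/(4Y^2)$. The Euler--Lagrange equations are
\begin{gather*}
\frac d{dt}(e^{-\la\tau}\al_1)=-2\eta e^{2\be t}\pa_sa,\qquad
\frac d{dt}(e^{\la\tau}\al_2)=-2\eta e^{2\be t}\pa_ua,\\
\dot\al_3=\la(\al_2^2-\al_1^2)-2\eta e^{2\be t}\pa_\tau a .
\end{gather*}
Since $2\be>\la$, the right-hand sides are integrable on $(-\infty,0]$. The limits of $e^{\la\tau}\al_2$ and $\al_3$ at $-\infty$ vanish because $\al\in L^2$.

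To find the remaining limit, let $\chi$ be smooth with $\chi=1$ on $(-\infty,-1]$ and $\chi(0)=0$. Consider the variation
\begin{equation}\label{shift}
\th^h=(s+h\chi,u,\tau).
\end{equation}
The first term in \eqref{reduced} is a quadratic polynomial in $h$. The function $Y(h)$ is $C^1$, again because $2\be>\la$. Stationarity at $h=0$ reads $\int_{-\infty}^0\frac{d}{dt}(\chi e^{-\la\tau}\al_1)\,dt=0$. So $e^{-\la\tau}\al_1\to0$ at $-\infty$ as well. Consequently
\begin{equation}\label{integral}
\begin{aligned}
\al_1(t)&=-2\eta\int_{-\infty}^te^{\la(\tau(t)-\tau(t'))+2\be t'}X_1a(\th(t'))\,dt',\\
\al_2(t)&=-2\eta\int_{-\infty}^te^{-\la(\tau(t)-\tau(t'))+2\be t'}X_2a(\th(t'))\,dt',\\
\al_3(t)&=\int_{-\infty}^t\big[\la(\al_2^2-\al_1^2)-2\eta e^{2\be t'}X_3a\big]\,dt'.
\end{aligned}
\end{equation}
It follows that $|\al(t)|\lesssim\eta e^{2\be t}$. Thus $\tau(t)-t$ and $u(t)$ are bounded. Moreover, $s(t)$ has a limit $s_\infty$ at $-\infty$, and $|s(t)-s_\infty|\lesssim e^{(\la+2\be)t}$.

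\medskip
\paragraph{\bf Step 2} The four numbers $s_\infty$, $u(0)$, $\tau(0)$ and $\eta$ determine the minimizer and $|n|$.

Take two minimizers with the same four numbers, and let $m=\sup_{t\le0}e^{-2\be t}|\al-\al'|<\infty$. Integrate $\dot\tau$ and $\dot u$ from $0$, and $\dot s$ from $-\infty$. This gives
\[
|\tau-\tau'|\lesssim m,\qquad|u-u'|\lesssim m,\qquad|s-s'|\lesssim me^{\la t}.
\]
So the two paths stay within distance $Cm$ in the metric lifted from $M$. The functions $X_ia$ are bounded and Lipschitz for this metric. Hence \eqref{integral} yields $m\le C\eta m$, and $m=0$ if $n_0$ is small. The paths coincide, and so do the values of $|n|^2=4\eta Y^2$.

\medskip
\paragraph{\bf Step 3} The limit $s_\infty$ is never the first coordinate of a point of $\mathcal L$.

Suppose that it is. After a lattice translation we have $s_\infty=0$, and then $\hat s,\hat u\to0$ as $t\to-\infty$. Use the variation \eqref{shift} with $\pm h$. Minimality and the Lipschitz continuity of $Y(h)$ give
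\begin{equation}\label{second}
Y(h)+Y(-h)-2Y(0)\le Ch^2\quad\text{for small }h>0.
\end{equation}

Choose $t_0\le-1$ with $|\hat s|,|\hat u|\le\ep_0$ for $t\le t_0$. Define $t_h$ by $he^{-\la\tau(t_h)}=\ep_0$, so that $e^{\la t_h}\approx h$. The left side of \eqref{second} is the integral of $e^{2\be t}$ times
\[
a(\th^h)+a(\th^{-h})-2a(\th).
\]
On $[t_0,0]$ this second difference is $O(h^2)$. On $[t_h,t_0]$ it equals $2h^2e^{-2\la\tau}$, and it contributes at least $ce^{2\be t_h}$. On $(-\infty,t_h]$ it is at least $-2(a(\th)-1)$, because $a\ge1$, and this lower bound tends to $0$ uniformly as $h\to0$. So the left side of \eqref{second} is at least $ch^{2\be/\la}$ for small $h$. Since $2\be/\la<2$, this contradicts \eqref{second}.

\medskip
\paragraph{\bf Step 4} Suppose that $V$ is differentiable at every point of a nonempty open subset of $\{|n|<n_0\}$.

At a point of differentiability, the final momentum of any minimizer is $\nabla V$. The minimizer is therefore unique. The bounds of Step 1 make the family of minimizers precompact, and limits of minimizers are minimizers. So the minimizer, $s_\infty$ and $\eta$ depend continuously on the endpoint in this open set. By Step 2, the map
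\[
(s,u,\tau,|n|)\longmapsto(s_\infty,u,\tau,\eta)
\]
is a continuous injection of a nonempty open subset of $\R^4$ into $\R^4$. Its image is open, by invariance of domain. The first coordinates of the points of $\mathcal L$ are dense in $\R$, so one of them occurs as $s_\infty$. This contradicts Step 3. \qed

\appendix

\section{\bf Invariant manifold theory}\label{app}

Let $Z$ be a vector field, with flow $Z^t$, on a vector bundle over a compact manifold $\BB$, possibly with boundary. A $C^1$ section is \emph{overflowing} if $Z$ is tangent to its graph and points strictly outward along the boundary of the graph. The graph is then backward invariant.

Let $Z^T_\parallel$ and $Z^T_\perp$ be the maps induced by $DZ^T$ on the tangent space of the graph and on the quotient by that space. The gap condition of order $s$ asks that, for some $T>0$ and some metrics,
\begin{equation}\label{gap}
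\|Z^T_\perp\|\,\max\{1,\|(Z^T_\parallel)^{-1}\|\}^s<1
\end{equation}
at every point of the graph whose time-$T$ image is in the graph.

\begin{thm}\label{thm-app}
Let $s\ge1$ and $j=\lfloor s\rfloor$.
\begin{itemize}
\item[(1)] Suppose that $\pa\BB=\emptyset$ and that $Z\in C^j$ covers a flow on $\BB$ and is affine on the fibres. Suppose that \eqref{gap} holds with exponent $j$, where $Z_\perp^T$ is the linear part of the fibre map and $Z^T_\parallel$ is the derivative of the base flow. Then there is a unique continuous invariant section, and it is $C^j$.
\item[(2)] Suppose that $Z_0\in C^{\lceil s\rceil}$ has a $C^j$ overflowing section $\si_0$ satisfying \eqref{gap}. Then every $Z\in C^{\lceil s\rceil}$ sufficiently $C^1$-close to $Z_0$ has a $C^s$ overflowing section $\si$, and $\si\to\si_0$ in $C^1$ as $Z\to Z_0$ in $C^1$.
\end{itemize}
\end{thm}

\begin{proof}
Part (1) is the $C^r$ section theorem \cite[Theorem 3.5]{HPS77}. For integer $s$, part (2) is Fenichel's persistence theorem for overflowing manifolds \cite{Fen71}, since \eqref{gap} implies that his type numbers are less than $1$ and $1/s$, respectively. We include the standard step from $j$ to $s=j+\al$ with $0<\al<1$.

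The integer case gives $\si\in C^j$, and \eqref{gap} persists for $\si$. Let $h:\BB\to\BB$ be the map induced by $Z^{-T}$ on its graph. Differentiating the invariance relation $j$ times in local trivializations gives
\[
D^j\si(x)=\Gamma\big(x,D^j\si(h(x))\big).
\]
The map $\Gamma$ involves only derivatives of $Z^T$ of order at most $j$ and derivatives of $\si$ of order less than $j$. So it is $C^\al$ in $x$. In its second argument it is linear fractional if $j=1$ and affine if $j\ge2$. Its derivative in that argument, at $D^j\si(h(x))$, is $\Delta\mapsto Z^T_\perp\Delta(Dh\,\cdot,\dots,Dh\,\cdot)$.

For a small fixed $\ep_0$ and for $\ep>0$, let
\[
m_\ep=\sup_{|x-x'|\le\ep_0}\frac{|D^j\si(x)-D^j\si(x')|}{(|x-x'|+\ep)^\al}<\infty,
\]
computed in a finite atlas. Replace $T$ by a large multiple, so that the constants arising from changes of chart are absorbed in \eqref{gap}. By the uniform continuity of $D^j\si$ and $Dh$, for small $\ep_0$ we have
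\[
|h(x)-h(x')|+\ep\le2\max\{1,\|Dh(x)\|\}(|x-x'|+\ep),
\]
and the relation above gives $m_\ep\le\frac12m_\ep+C$ with $C$ independent of $\ep$. Here pairs with $|h(x)-h(x')|>\ep_0$ are handled by the boundedness of $D^j\si$. Letting $\ep\to0$ shows that $D^j\si\in C^\al$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP07} L. Barreira and Ya. Pesin, \emph{Nonuniform Hyperbolicity}, Cambridge University Press, 2007.

\bibitem{BR16} I. Bashkirtseva and L. Ryashko, Sensitivity analysis of stochastically forced quasiperiodic self-oscillations, \emph{Electron. J. Differential Equations} (2016), No. 240.

\bibitem{CS04} P. Cannarsa and C. Sinestrari, \emph{Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.

\bibitem{DD85} M. V. Day and T. A. Darden, Some regularity results on the Ventcel--Freidlin quasi-potential function, \emph{Appl. Math. Optim.} 13 (1985), 259--282.

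\bibitem{Fed69} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Fen71} N. Fenichel, Persistence and smoothness of invariant manifolds for flows, \emph{Indiana Univ. Math. J.} 21 (1971), 193--226.

\bibitem{FW12} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.

\bibitem{GT85} R. Graham and T. T\'el, Weak-noise limit of Fokker--Planck models and nondifferentiable potentials for dissipative dynamical systems, \emph{Phys. Rev. A} 31 (1985), 1109--1122.

\bibitem{HW99} B. Hasselblatt and A. Wilkinson, Prevalence of non-Lipschitz Anosov foliations, \emph{Ergodic Theory Dynam. Systems} 19 (1999), 643--656.

\bibitem{HPS77} M. W. Hirsch, C. C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Mathematics 583, Springer, 1977.

\bibitem{LYZ19} L. Lin, H. Yu and X. Zhou, Quasi-potential calculation and minimum action method for limit cycle, \emph{J. Nonlinear Sci.} 29 (2019), 961--991.

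\bibitem{Man78} R. Ma\~n\'e, Persistent manifolds are normally hyperbolic, \emph{Trans. Amer. Math. Soc.} 246 (1978), 261--283.

\bibitem{MQSY} C. Mou, W. Qi, Z. Shen and Y. Yi, Quasi-potential of stationary and quasi-stationary densities: existence, regularity, and applications, arXiv:2506.17546, 2025.

\bibitem{RB23} Q. Rebjock and N. Boumal, Fast convergence to non-isolated minima: four equivalent conditions for $C^2$ functions, arXiv:2303.00096, 2023.

\bibitem{Sch98} S. J. Schreiber, On growth rates of subadditive functions for semiflows, \emph{J. Differential Equations} 148 (1998), 334--350.

\bibitem{Sin92} Ya. G. Sinai, Statistics of shocks in solutions of inviscid Burgers equation, \emph{Comm. Math. Phys.} 148 (1992), 601--621.

\bibitem{Wig26} S. Wiggins, Rare fluctuations from normally hyperbolic invariant manifolds, arXiv:2608.19814, 2026.

\end{thebibliography}

\end{document}
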